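\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{{\cal M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hom}{\mathrm{Hom}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}

\begin{center}
{\Large \sc Hearing Dimensions with Strings and Loops}

\vspace*{0.5in}
{\bf Abstract}
\end{center}
The Kaluza-Klein masses of a compactification do not determine the compact manifold. We ask whether the rest of the string spectrum does, or the interactions up to a given order. We construct a family of pairs of Calabi-Yau threefolds of holonomy $SU(3)$, with fundamental groups $\Z_2\times Q_8$ and $\Z_4\rtimes\Z_4$, which share the Kaluza-Klein towers of all fields and, by the standard orbifold formula, the whole free closed string spectrum, at every radius and exactly in $\alpha'$. For every $L$ we then construct non-homeomorphic Calabi-Yau manifolds of full holonomy, in higher dimension, on which all vacuum diagrams with at most $L$ loops agree. Finally, we prove that no single manifold has such a partner for every $L$: each closed Riemannian manifold is determined up to isometry by its vacuum diagrams up to some finite loop order.

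\newpage
\tableofcontents

\section{Introduction}

If extra dimensions exist, their geometry will have to be inferred from four-dimensional data: first the masses of heavy states, and later the rates at which these states decay and scatter. Rabad\'an and Shiu \cite{RS} studied the first step of this inverse problem. They observed that the isospectral flat tori of \cite{Milnor,CS} are Ricci-flat K\"ahler backgrounds with the same momentum and winding spectra, and they argued that interactions should generically separate isospectral manifolds. They left open the case of curved string backgrounds, and asked whether two Calabi-Yau manifolds can be isospectral.

Here we consider a stronger version of their question: {\it can two Calabi-Yau compactifications of different topology look the same even when string states, or interactions, are included?} To make the second half precise, call two manifolds {\it $L$-loop isospectral} if every connected vacuum graph with at most $L$ loops, with heat kernels of arbitrary proper times on its edges, has the same value on both. For $L=1$ this is ordinary isospectrality. All manifolds will be compact, connected and without boundary. Our results are the following.
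\begin{itemize}
\item[(A)] {\it There are Calabi-Yau threefolds $\M_1,\M_2$ of holonomy $SU(3)$, with $h^{1,1}=h^{2,1}=2$ and
\[
\pi_1(\M_1)=\Z_2\times Q_8,\qquad \pi_1(\M_2)=\Z_4\rtimes\Z_4,
\]
which are isospectral on functions, forms, tensors and spinors, and whose sigma models have the same torus partition function. They depend on one complex structure parameter, and the K\"ahler class and the harmonic $B$-field are arbitrary.}
\item[(B)] {\it For every $L\geq1$ there are an odd $n\geq 3$ and two non-homeomorphic Calabi-Yau $n$-folds of holonomy $SU(n)$ which are $L$-loop isospectral. Their sigma models have the same partition function on every Riemann surface of genus at most $L/2$.}
\item[(C)] {\it For every Riemannian manifold $\M$ there is a finite $L(\M)$ such that any manifold which is $L(\M)$-loop isospectral to $\M$ is isometric to $\M$.}
\end{itemize}
The statements about manifolds and Feynman graphs are unconditional. For strings we prove an action-preserving identification of the spaces of worldsheet configurations, up to finite covers of equal degree. Passing from there to partition functions uses the usual physical assumptions: the sigma model exists, respects the holomorphic isometries of the background, and obeys the orbifold formula \cite{DHVW}.

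Let us compare with earlier work. Our examples use a refinement of Sunada's method \cite{Sunada,DG}, whose original form controls the Kaluza-Klein towers but not the twisted sectors of a string. Coincidences of partition functions have been studied mainly for lattice and code theories \cite{GV,HKM1,HKM2}; for example, the two chiral theories built on Milnor's lattices agree through genus four. To our knowledge, the literature contains no pair as in (A) or (B). These pairs also differ in character from mirror pairs, since the agreement holds with both manifolds at the same, arbitrarily large, radius and with no reversal of a $U(1)$ charge.

On the positive side, the eigenvalues together with all cubic couplings in a chosen eigenbasis determine the manifold \cite{Schaefer,SS} (see also \cite{Kempf}). Assaad \cite{Assaad} recently removed the choice of basis, using graph contractions of unbounded order. Result (C) shows that a finite loop order always suffices, and (B) shows that this order must depend on the manifold, even among Calabi-Yau manifolds.

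The plan of the paper is the following. Section \ref{scalar} introduces the graph amplitudes and their four-dimensional meaning. In section \ref{quotients} we give a group-theoretic criterion for two quotients to have the same graph and worldsheet amplitudes. We apply it to threefolds in section \ref{threefolds} and to arbitrary loop order in section \ref{allloops}. Section \ref{finite} contains the proof of (C).

\section{Interacting Scalar Field on a Compact Manifold}
\label{scalar}

Take a scalar field on $\R^{1,3}\times\M$ with a polynomial potential. Let $\Delta\phi_i=-\lambda_i\phi_i$ with real orthonormal $\phi_i$, and write
\begin{equation}
P_\lambda(x,y)=\sum_{\lambda_i=\lambda}\phi_i(x)\phi_i(y),\qquad
K_t(x,y)=\sum_\lambda e^{-t\lambda}P_\lambda(x,y).
\end{equation}
Let $\Gamma$ be a connected graph, with multiple edges and self-loops allowed. Its loop number is $b=\#\mbox{edges}-\#\mbox{vertices}+1$. Denoting the ends of an edge $e$ by $e_\pm$, we define
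\begin{equation}
Z_\Gamma(\M;t)=\int\prod_v dx_v\prod_e K_{t_e}(x_{e_-},x_{e_+})
=\sum_{\{\lambda_e\}}A_\Gamma(\lambda)\,e^{-\sum_e t_e\lambda_e},
\label{ZG}
\end{equation}
where $A_\Gamma$ is the same integral with $P_{\lambda_e}$ on the edges. Two manifolds are $L$-loop isospectral if their $Z_\Gamma$ agree for all $t_e>0$ whenever $b\leq L$. By uniqueness of the coefficients of a Dirichlet series, this is the same as equality of the $A_\Gamma$.

These numbers have a direct interpretation:
\begin{itemize}
\item Trees give the volume and one-loop graphs give the heat trace. Two vertices joined by three edges give $\sum c_{ijk}^2$, where $c_{ijk}=\int\phi_i\phi_j\phi_k$ and each index runs over one mass level.
\item The contribution of given mass levels to a vacuum diagram is $A_\Gamma$ times a four-dimensional integral that depends only on the masses.
\item Degenerate states carry no preferred labels, so it is natural to sum rates over them. This glues a diagram to a conjugate diagram. With $N$ external legs and $\ell$ loops in the two factors together, the result has $N-1+\ell$ loops. Thus $L=2$ fixes the summed tree-level two-body decay rates, and $L=3$ fixes the summed tree-level $2\to2$ cross sections.
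\end{itemize}

We record one consequence for later use. For a rapidly decreasing complex function $f$, call $\sum_\lambda f(\sqrt\lambda)P_\lambda(x,y)$ a {\it spectral kernel}. The sum converges uniformly, and the complex conjugate of a spectral kernel is a spectral kernel. A graph has no more loops than edges, and disconnected graphs factorize. Hence
\begin{equation}
\parbox{0.85\textwidth}{\it on $L$-loop isospectral manifolds, any product of at most $L$ spectral kernels has the same integral over all its arguments.}
\label{transfer}
\end{equation}

\section{Fields and Strings on Quotients}
\label{quotients}

Let a finite group $G$ act by isometries on a manifold $Y$, and let $H_1,H_2\subset G$ be subgroups of equal order that act freely. Given a finitely generated group $\pi$, we say that $H_1$ and $H_2$ are {\it $\pi$-equivalent} if there is a bijection
\begin{equation}
\Hom(\pi,H_1)\longrightarrow\Hom(\pi,H_2)
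\label{equiv}
\end{equation}
which sends each homomorphism to a conjugate of itself by some element of $G$. For $\pi=\Z$ this is the condition of Gassmann and Sunada. For $\pi=\Z^2$ it concerns commuting pairs, and for the free group $F_L$ it concerns all $L$-tuples. Conjugation preserves kernels, so $\pi$-equivalence implies $\pi'$-equivalence for every quotient $\pi'$ of $\pi$.\footnote{The converse fails. The regular representations of $\Z_4\times\Z_4$ and $\Z_2\times Q_8$ are $\Z$-equivalent in the symmetric group $S_{16}$, but these groups have $256$ and $160$ commuting pairs.}

\subsection{Feynman Graphs}

The heat kernel of $Y/H$ is $\sum_{h\in H}K_t(x,hy)$, where $K_t$ is the kernel of $Y$, and each vertex integral is $|H|^{-1}\int_Y$. Insert this in (\ref{ZG}) and choose a rooted spanning tree. By translating each vertex other than the root by an element of $H$, we can remove the group elements from the tree edges. The sums over these elements cancel all but one of the factors $|H|^{-1}$. If $e^1,\dots,e^b$ are the remaining edges, we get
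\begin{equation}
Z_\Gamma(Y/H)=\frac1{|H|}\sum_{h_1,\dots,h_b\in H}\int\prod_v dx_v
\prod_{e\in{\rm tree}}K_{t_e}(x_{e_-},x_{e_+})
\prod_{j=1}^bK_{t_{e^j}}(x_{e^j_-},h_jx_{e^j_+}).
\end{equation}
Moving all vertices by the same $g\in G$ shows that each term is invariant under simultaneous conjugation of the $h_j$. Therefore {\it if $H_1$ and $H_2$ are $F_L$-equivalent, then $Y/H_1$ and $Y/H_2$ are $L$-loop isospectral.}

Only the $G$-invariance of propagators and vertices was used. The same argument therefore applies to forms, gravitons and other tensor fields, with covariant derivatives at the vertices. In our examples $G$ acts holomorphically and the $H_i$ preserve the holomorphic volume form. Spinors are then $(0,*)$-forms and are covered as well.

\subsection{Worldsheets}

Now let $Y$ be Calabi-Yau, let $G$ act holomorphically, and let $B$ be a $G$-invariant closed two-form. Fix a Riemann surface $\Sigma$ with base point $o$ and universal cover $\tilde\Sigma$. A map $f:\Sigma\to Y/H$, together with one of the $|H|$ lifts of $f(o)$, is the same thing as a homomorphism $\rho:\pi_1\Sigma\to H$ together with a $\rho$-equivariant map $\tilde\Sigma\to Y$. So the space of maps has the $|H|$-sheeted cover
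\begin{equation}
\bigsqcup_{\rho\in\Hom(\pi_1\Sigma,H)}{\rm Map}_\rho(\tilde\Sigma,Y).
\label{maps}
\end{equation}
Composition with $g\in G$ identifies ${\rm Map}_\rho$ with ${\rm Map}_{g\rho g^{-1}}$. It preserves the pull-backs of the metric, of $B$, and of the holomorphic tangent bundle with its connection and curvature tensor. These are all the ingredients of the $(2,2)$ action. Thus {\it if $H_1$ and $H_2$ are $\pi_1\Sigma$-equivalent, the two spaces (\ref{maps}) are isomorphic by an action-preserving map.}

In the quantum theory (\ref{maps}) becomes the orbifold formula
\begin{equation}
Z_\Sigma(Y/H)=\frac1{|H|}\sum_\rho Z_\Sigma(Y;\rho),\qquad
Z_\Sigma(Y;g\rho g^{-1})=Z_\Sigma(Y;\rho),
\end{equation}
and the sums for $H_1$ and $H_2$ agree term by term. No expansion in $\alpha'$ is made, so worldsheet instantons are included. The equality holds for each spin structure and with fugacities for both $U(1)$ charges.

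For the torus we need $\Z^2$-equivalence. It gives the same conformal weights and charges, counting all winding and oscillator states, and hence the same free type II spectrum. At genus $g$ the group $\pi_1\Sigma$ has $2g$ generators, so $F_{2g}$-equivalence is enough.

\subsection{Metrics and Holonomy}
\label{holonomy}

We will not need the metrics explicitly. By Yau's theorem \cite{Yau}, a $G$-invariant K\"ahler class contains a unique Ricci-flat K\"ahler metric, which is therefore $G$-invariant. If $Y$ is simply connected, of complex dimension $n\ge3$, and $h^{p,0}=0$ for $0<p<n$, the holonomy is $SU(n)$ \cite{Beauville}. Suppose also that $n$ is odd. For an automorphism without fixed points, the holomorphic Lefschetz formula reads $1-{\rm tr}|_{H^{0,n}}=0$. So a free action preserves the holomorphic volume form, and the quotient again has holonomy exactly $SU(n)$.

\section{Calabi-Yau Threefolds with the Same String Spectrum}
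\label{threefolds}

\subsection{The Covering Space}

Let $x_j$, $j\in\Z_8$, be coordinates on $\PP^7$. Consider the intersection $X$ of the four quadrics $f_j=f_{j+4}$,
\begin{equation}
f_j=a(x_j^2+x_{j+4}^2)+2b(x_{j+1}x_{j-1}+x_{j+3}x_{j-3})+2c\,x_{j+2}x_{j-2}.
\label{quadrics}
\end{equation}
With $\zeta=e^{2\pi i/8}$, define
\begin{equation}
(\sigma x)_j=x_{j+1},\quad(\tau x)_j=\zeta^jx_j,\quad(\mu x)_j=x_{3j},\quad
(Jx)_j=\frac1{\sqrt8}\sum_k\zeta^{jk}x_k .
\end{equation}
As projective transformations, $\sigma$ and $\tau$ generate $T=\Z_8\times\Z_8$, and
\begin{equation}
\mu t\mu^{-1}=t^3\quad(t\in T),\qquad J\tau J^{-1}=\sigma,\qquad J\sigma J^{-1}=\tau^{-1}.
\label{relations}
\end{equation}
Since $\mu$ and $J$ commute and $\mu^2=J^4=1$, the group $G=\langle T,\mu,J\rangle$ is finite.

The maps $\sigma,\tau,\mu$ send $f_j$ to $f_{j+1},\,i^jf_j,\,f_{-j}$, so they preserve $X$. The Fourier transform $J$ does so on the line
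\begin{equation}
a-c=2b.
\label{line}
\end{equation}
To see this, write $f_j=\sum_lw_lx_{j+l}x_{j-l}$ with $w=(a,b,c,b,a,b,c,b)$. The sum $\hat w_m=\sum_lw_l\zeta^{lm}$ vanishes for odd $m$, and (\ref{line}) gives $\hat w_{2l}=4w_l$. Therefore
\begin{equation}
f_j(Jx)=\frac18\sum_{m,m'}\zeta^{j(m+m')}\hat w_{m-m'}x_mx_{m'}=\frac12\sum_{k=0}^3i^{jk}f_k(x).
\label{fourier}
\end{equation}

The family (\ref{quadrics}) is due to Gross and Popescu. We use the following fact, from \cite[section 6]{GP} and \cite{GPa}, summarized in \cite{BH}: {\it for general $(a:b:c)$, the threefold $X$ has $64$ nodes and admits a $T$-equivariant projective small resolution, which is a simply connected Calabi-Yau threefold with $h^{1,1}=h^{2,1}=2$.} Borisov and Hua \cite{BH} showed that symmetries such as $\mu$ lift to this resolution, again for general parameters. Our line (\ref{line}) is special, so in the next two subsections we check that the resolution exists there and that all of $G$ lifts.

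\subsection{The Singular Points}

Put $\alpha=a+c$, $\beta=a-c$, $\gamma=2b$, and let $U\subset\PP^2$ be the connected open set\footnote{Its complement agrees with the discriminant listed in \cite{HT}, where the action of $J$ on the parameter plane is also described.}
\begin{equation}
\alpha\beta\gamma(\alpha^4-\beta^4)(\alpha^4-\gamma^4)(\beta^4+\gamma^4)(\alpha^4-\beta^4-\gamma^4)\neq0 .
\label{U}
\end{equation}
The line (\ref{line}) is $\beta=\gamma$. All but finitely many of its points lie in $U$; an example is $(a,b,c)=(3,1,1)$. We claim that {\it everywhere on $U$, the singular locus of $X$ consists of $64$ nodes, and $T$ acts freely on $X$.}

In the variables $u_j=x_j+x_{j+4}$ and $v_j=x_j-x_{j+4}$, the combinations $2(f_0\pm f_2)$ and $2(f_1\pm f_3)$ are
\begin{equation}
\begin{aligned}
g_0&=\alpha(u_0^2+u_2^2)+\beta(v_0^2+v_2^2)+2\gamma u_1u_3,\\
g_1&=\beta(u_0^2-u_2^2)+\alpha(v_0^2-v_2^2)-2\gamma v_1v_3,\\
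g_2&=\alpha(u_1^2+u_3^2)+\beta(v_1^2+v_3^2)+2\gamma u_0u_2,\\
g_3&=\beta(u_1^2-u_3^2)+\alpha(v_1^2-v_3^2)+2\gamma v_0v_2.
\end{aligned}
\end{equation}
Group the variables in blocks $\xi_0=(v_1,v_3)$, $\xi_1=(u_1,u_3)$, $\xi_2=(v_0,v_2)$, $\xi_3=(u_0,u_2)$. Then $\sum_kz_kg_k=\sum_j\xi_j^{\sf T}S_j(z)\xi_j$ with symmetric $2\times2$ matrices $S_j$. Their determinants are $\det S_j=\epsilon_j\sum_kd_{jk}z_k^2$, where $\epsilon=(+,-,-,+)$ and
\begin{equation}
d=\begin{pmatrix}
0&-\gamma^2&\beta^2&-\alpha^2\\
\gamma^2&0&-\alpha^2&\beta^2\\
-\beta^2&\alpha^2&0&\gamma^2\\
\alpha^2&-\beta^2&-\gamma^2&0
\end{pmatrix}.
\end{equation}
This matrix is antisymmetric, with Pfaffian $\alpha^4-\beta^4-\gamma^4$. Up to sign, each $2\times2$ minor is a monomial or one of the binomials in (\ref{U}), and each non-principal $3\times3$ minor is the Pfaffian times an off-diagonal entry. So on $U$ the only vanishing minors of size at least two are the principal $3\times3$ ones.

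A point $x\in X$ is singular when $S_j(z)\xi_j=0$ for all $j$ and some $z\neq0$. Let $I=\{j:\xi_j\neq0\}$ and $I'=\{k:z_k\neq0\}$. The three binary forms that appear in one block have no common nonzero solution, so $|I|\geq2$. If $|I'|=1$, three of the $S_j$ would be invertible, contradicting this. Hence $|I'|\geq2$, and no $S_j$ vanishes. For $j\in I$ the matrix $S_j$ then has rank one, and
\begin{equation}
\xi_j\xi_j^{\sf T}=\epsilon_j\theta_j\,{\rm adj}\,S_j(z),\qquad\theta_j\neq0 .
\end{equation}
It follows that $g_k(x)=\sum_{j\in I}\epsilon_j\theta_j\,\partial\det S_j/\partial z_k$. The conditions for a singular point become
\begin{equation}
\sum_kd_{jk}z_k^2=0\quad(j\in I),\qquad z_k\sum_{j\in I}\theta_jd_{jk}=0\quad(\mbox{all }k).
\label{sing}
\end{equation}
The submatrix $d_{II'}$ has both a left and a right kernel, so all its maximal minors vanish. Thus $I=I'$ has three elements.

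Conversely, for each of the four such $I$, the kernel of $d_{II}$ is spanned by a vector without zero entries. This fixes the $z_k^2$ and the $\theta_j$ up to scale. The signs of the $z_k$ and of the $\xi_j$ then give $4\cdot4\cdot4=64$ projective pairs $(x,z)$ in total. For a given $x$ the allowed $z$ form a linear space, which by finiteness is a line. So there are exactly $64$ singular points, each with Jacobian of rank three.

Such a point is a node unless the form $\sum z_kg_k$ is degenerate on its Zariski tangent space. Degeneracy means that $S(z)\,\delta x+S(\delta z)\,x=0$ for some $\delta z$ and some tangent vector $\delta x$ not proportional to $x$, where $S=\oplus_jS_j$. This is a first-order deformation of the pair $(x,z)$. Let $l$ be the index missing from $I$. Since $d$ is invertible, $\det S_l(z)\neq0$ and $\sum_j\theta_jd_{jl}\neq0$. The first inequality gives $\delta\xi_l=0$, so the derivation of (\ref{sing}) remains valid to first order. The second then gives $\delta z_l=0$. The remaining equations fix $x$ and $z$ up to scale as before. Hence all $64$ points are nodes.

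Finally, each of the involutions $\sigma^4,\tau^4,\sigma^4\tau^4$ acts as $+1$ on two blocks and $-1$ on the other two. At a fixed point in $X$ only two blocks could be nonzero. The four gradients would then lie in a four-dimensional space and annihilate $x$, so they would be dependent. This is impossible, because singular points have three nonzero blocks. So $T$ acts freely, and the nodes form a single $T$-orbit.

\subsection{The Resolution and its Symmetries}

Blowing up the nodes gives a smooth projective family $\hat X$ over $U$, with $64$ exceptional quadrics $\PP^1\times\PP^1$ in each fiber. A small resolution is obtained by contracting one ruling of each quadric.

At a general point of $U$, pull back a $T$-invariant ample class from the Gross-Popescu resolution to $\hat X$. It has degree zero on one ruling of each quadric and positive degree on the other. Transport it along a path to any point of $U$. It keeps these properties, and it remains the class of a line bundle because $h^{2,0}(\hat X)=0$. Contracting the rulings of degree zero gives a $T$-equivariant small resolution $Y\to X$. The line bundle descends to $Y$ and is positive on every exceptional curve, so $Y$ is projective. Its canonical bundle is trivial. Its fundamental group and Betti numbers are determined by those of $\hat X$, which do not vary. Thus $Y$ is a simply connected Calabi-Yau threefold with $h^{1,1}=h^{2,1}=2$.

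Now impose (\ref{line}). There are just two $T$-invariant choices of rulings, each determined by the choice at one node. As $G$ normalizes $T$, it lifts to $Y$ if the cosets $T\mu$ and $TJ$ contain elements that fix a node and preserve its two rulings.

The points of the line can be written as
\begin{equation}
(a,2b,2c)=(y_1y_3,\,-y_2^2,\,y_1^2+y_3^2),\qquad y_1-y_3=\sqrt2\,y_2 .
\end{equation}
Substitution shows that $y=(0,y_1,y_2,y_3,0,-y_3,-y_2,-y_1)$ lies on $X$. The quadrics $f_0,f_2,f_1+f_3$ are even under $x_j\to x_{-j}$. Their gradients at $y$ lie in the three-dimensional odd subspace and annihilate $y$. So some combination $q$ of these three quadrics is singular at $y$, and $y$ is a node.

Let $g$ be a linear map with $gy=y$ which acts on the span of the quadrics by a matrix $R$, and let $Rq=\kappa q$. The exact sequence
\begin{equation}
0\to\C q\to{\rm span}(f_j)\xrightarrow{\;f\mapsto df_y\;}(\C^8/\C y)^*\to T_y^*X\to0
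\end{equation}
shows that $g$ has determinant $\kappa\det g/\det R$ on $T_yX$. A linear map that multiplies a nondegenerate quadratic form in four variables by $\kappa$ has determinant $\pm\kappa^2$, with the plus sign exactly when it preserves the rulings. So we have to check that
\begin{equation}
\det g=\kappa\det R .
\label{ruling}
\end{equation}
\begin{itemize}
\item In $T\mu$ take $(gx)_j=(-1)^jx_{3j+4}$, which fixes $y$ and has $\det g=-1$. Here $R$ fixes $f_0,f_2$ and exchanges $f_1,f_3$. So $\det R=-1$ and $\kappa=1$.
\item In $TJ$ take $g=-iJ$. It fixes $y$ because $y_1-y_3=\sqrt2y_2$. The map $J^2$ is the reflection $x_j\to x_{-j}$ and ${\rm tr}\,J=1+i$, so $J$ has eigenvalues $1,-1,i,-i$ with multiplicities $3,2,2,1$. Thus $\det g=i$, and $-1$ is a simple eigenvalue of $g$. By (\ref{fourier}), $R$ has eigenvalues $-1,-1,1,-i$, so $\det R=-i$. Its two-dimensional $(-1)$-eigenspace cannot inject into $(\C^8/\C y)^*$. It therefore contains $q$, and $\kappa=-1$.
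\end{itemize}
In both cases (\ref{ruling}) holds, so $G$ acts on $Y$. It fixes the hyperplane class and the $G$-average of an ample class. These two are independent, as only the first vanishes on the exceptional curves. Hence $G$ acts trivially on $H^2(Y,\R)$, and it preserves {\it every} Ricci-flat K\"ahler metric on $Y$ and every harmonic two-form.

\subsection{The Two Quotients}

Let $h=\sigma\mu$. By (\ref{relations}), $h^2=\sigma^4$ and $hth^{-1}=t^3$ for $t\in T$. Define\footnote{Both groups lie in one of the groups of order $64$ found in \cite{BH}.}
\begin{equation}
H_1=\langle\tau^4\rangle\times\langle\sigma^2,h\rangle\cong\Z_2\times Q_8,\qquad
H_2=\langle\tau^2\rangle\rtimes\langle h\rangle\cong\Z_4\rtimes\Z_4 .
\end{equation}
Both are non-abelian of order $16$, with center $C=\langle\sigma^4,\tau^4\rangle$ and $H_i/C=\Z_2\times\Z_2$. Every element outside $C$ squares to a nontrivial element of $C$. Since $C$ acts freely on $X$, both groups act freely on $X$, and hence on $Y$.

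Two commuting elements of $H_i$ cannot generate $H_i/C$, since $H_i$ would then be abelian. So a commuting pair either lies in $C$, or lies in exactly one of the three abelian subgroups of order eight:
\begin{equation}
\begin{array}{llll}
H_1:\quad&\langle\sigma^2,C\rangle,\quad&\langle h,C\rangle,\quad&\langle\sigma^2h,C\rangle,\\[2pt]
H_2:&\langle\tau^2,C\rangle,&\langle h,C\rangle,&\langle\tau^2h,C\rangle.
\end{array}
\end{equation}
The subgroup $C$ is normal in $G$, and
\begin{equation}
J\tau^2J^{-1}=\sigma^2,\qquad\sigma^2h=\sigma^{-1}h\sigma,\qquad\tau^2h=\tau^{-1}h\tau .
\end{equation}
So the two entries of each column are conjugate in $G$. Use the identity on the pairs in $C$, and these three conjugations on the other commuting pairs. This is a bijection of the form (\ref{equiv}), so $H_1$ and $H_2$ are $\Z^2$-equivalent, and in particular $\Z$-equivalent.

By section \ref{quotients}, the manifolds $\M_i=Y/H_i$ have holonomy $SU(3)$, the same Kaluza-Klein towers and the same torus partition function. They have $h^{1,1}=2$ and Euler number zero, so $h^{2,1}=2$. Their first homology groups are $\Z_2^3$ and $\Z_2\times\Z_4$. This establishes (A): the closed string spectrum does not even determine $H_1(\M,\Z)$.

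\section{Calabi-Yau Manifolds with the Same Interactions}
\label{allloops}

The group $\Z_4\rtimes\Z_4$ has two generators, so it is $F_2$-equivalent only to its conjugates. To go to higher loops we need non-isomorphic groups with many generators and the same small subgroups. Groups of this kind occur in work on isomorphism testing \cite{Wilson}. We give a simple pair that can also be made to act freely.

\subsection{The Groups}

Let $r=L+1\geq2$ and $V=\mathbb F_2^r$. Let $N$ be the additive group of upper triangular $r\times r$ matrices over $\mathbb F_2$, and set $\eta(v,v')_{ij}=v_iv_j'$ for $i\leq j$. As $\eta$ is bilinear,
\begin{equation}
(v,s)(v',s')=(v+v',\,s+s'+\eta(v,v'))
\end{equation}
makes $V\times N$ into a group $H_1$, in which $N$ is central. Let $e\in N$ be the unit matrix, and put
\begin{equation}
H_2=(H_1/\langle e\rangle)\times\Z_2 .
\end{equation}
Both groups have the same order $m$, and both map onto $V$ with a central elementary abelian kernel $\Omega_i$. We need three properties.
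\begin{itemize}
\item {\it All involutions of $H_i$ lie in $\Omega_i$.} Indeed $(v,s)^2=\eta(v,v)$, a matrix with diagonal $v$. For $v\neq0$ it is nonzero. It is also different from $e$, because for $v=(1,\dots,1)$ it has nonzero off-diagonal entries.
\item {\it The groups are not isomorphic.} The squares $\eta(v,v)$ span $N$, so $\Hom(H_1,\Z_2)=\Z_2^r$, while $\Hom(H_2,\Z_2)=\Z_2^{r+1}$.
\item {\it The preimages $H_i^W$ of any hyperplane $W\subset V$ are isomorphic, by a map inducing the identity on $W$.} Let $W=\ker\ell$ and choose $j$ with $\ell_j=1$. Write $v_j\ell(v)=\sum_{i\leq k}q_{ik}v_iv_k$. The linear form $s\mapsto\sum q_{ik}s_{ik}$ on $N$ vanishes on $\eta(w,w)$ for $w\in W$, and equals $1$ on $e$. So $e$ is not a product of squares in $H_1^W$, and there is a homomorphism $\varphi:H_1^W\to\Z_2$ that is nontrivial on $e$. The isomorphism is $g\mapsto(g\langle e\rangle,\varphi(g))$.
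\end{itemize}

Next we embed both groups in the group $G$ of signed permutation matrices of size $m$. For a character $\chi$ of $\Omega_i$ let $e_\chi=\sum_{s\in\Omega_i}\chi(s)s\in\R[H_i]$. Up to sign, the vectors $ge_\chi$ form a basis of $\R[H_i]$, on which $H_i$ acts faithfully by signed permutations. A nontrivial $s\in\Omega_i$ acts by a diagonal matrix of trace zero.

Restricted to $H_i^W$, this signed permutation representation is two copies of the one constructed in the same way from $H_i^W$. This follows from $\R[H_i]=\R[H_i^W]\oplus\R[H_i^W]g_0$ with $g_0\notin H_i^W$, since the $e_\chi$ are central. Hence the isomorphism $H_1^W\to H_2^W$, which takes $\Omega_1$ to $\Omega_2$, is conjugation by an element $g_W\in G$.

Since $L<r$, we can choose for every $L$-tuple in $V$ a hyperplane $W$ containing it. Conjugation by $g_W$ maps the lifts of this tuple to $H_1$ bijectively onto its lifts to $H_2$. So $H_1$ and $H_2$ are $F_L$-equivalent in $G$.

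\subsection{The Manifolds}

Let $G$ act on $\C^m\otimes\C[S_m]$, acting on the second factor through its quotient $S_m$. This is again an action by signed permutations, and $S_m$ now permutes the $k=m\cdot m!$ coordinate labels freely. Take two copies, with coordinates $x_a$ and $y_a$, and define $Y\subset\PP^{2k-1}$ by
\begin{equation}
x_a^2=\sum_bA_{ab}\,y_b^2,\qquad a=1,\dots,k.
\end{equation}
We take $A_{ab}$ constant on the $S_m$-orbits of pairs $(a,b)$, so that $G$ preserves $Y$, and otherwise generic.

All square minors of $A$ are then nonzero. To see this, regard the values on the orbits as independent variables. By freeness, each variable occurs at most once in any row or column. If a variable occurs $j>0$ times in a square submatrix, the coefficient of its $j$-th power in the determinant is, up to sign, the complementary minor. This is a nonzero polynomial by induction on the size.

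It follows that any $k$ columns of the matrix $(1,-A)$ are independent, so a point of $Y$ has more than $k$ nonzero coordinates. This has two consequences. First, the Jacobian has rank $k$ everywhere. So $Y$ is a smooth complete intersection with trivial canonical bundle and odd dimension $n=k-1$, and by the Lefschetz hyperplane theorem it satisfies the hypotheses of section \ref{holonomy}. Second, a diagonal involution of trace zero has no fixed point on $Y$, since its eigenspaces are coordinate subspaces of dimension $k$. Every nontrivial element of $H_i$ has a power of this type, so $H_i$ acts freely.

Give $Y$ the Ricci-flat metric in the hyperplane class. By section \ref{quotients}, the quotients $Y/H_1$ and $Y/H_2$ have holonomy $SU(n)$, are $L$-loop isospectral, and have the same partition functions up to genus $L/2$. Their fundamental groups differ. This establishes (B).\footnote{Without the Calabi-Yau condition the dimension need not grow. Taking for $Y$ the universal cover of a closed four-manifold with fundamental group $G$ gives non-homeomorphic $L$-loop isospectral four-manifolds.}

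\section{Can a finite number of loops determine the manifold?}
\label{finite}

We now prove (C). Fix $\M$, of real dimension $n$. The idea is to use a bounded number of propagators to hold some vertices at the positions of a rigid framework in $\M$, and to force a copy of this framework to exist in any other manifold with the same amplitudes. The first step is in the spirit of Gromov's description of spaces by distance matrices \cite{Gromov}. The second adapts the vanishing-variance argument of Lov\'asz and S\'os for graphs \cite{LS}.

Choose $\rho>0$ smaller than the injectivity radius, and small enough that the Hadamard parametrix is valid for times up to $\rho$. Call $x$ and $y$ {\it close} if $0<d(x,y)<\rho$. The distance is smooth on close pairs.

\subsection{Fixing a Distance with Two Propagators}

For a real $\chi\in C_c^\infty(0,\rho)$, consider the spectral kernel
\begin{equation}
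k_{\chi,\omega}(x,y)=\int dt\,\chi(t)\,e^{i\omega t}\cos(t\sqrt{-\Delta})(x,y).
\end{equation}
It vanishes for $d=d(x,y)\geq\rho$, by finite propagation speed. For $d<\rho$ and $0<t<\rho$, Hadamard's construction \cite[section 17.4]{Hormander} gives the wave kernel, up to a remainder with any prescribed number of continuous derivatives, as a finite sum
\begin{equation}
\sum_{\nu\geq0}a_\nu(x,y)\,t\,\frac{(t^2-d^2)_+^{\nu-(n+1)/2}}{\Gamma(\nu-(n-1)/2)} .
\end{equation}
The $a_\nu$ are smooth, $a_0>0$, and the distributions are defined by analytic continuation in the exponent. On the support of $\chi$ we factor $t^2-d^2=(t-d)(t+d)$, with $t+d$ bounded below. The Fourier transform in $t$ of the $\nu$-th term is then $O(\omega^{(n-1)/2-\nu})$. The leading term is a nonzero constant times $\omega^{(n-1)/2}e^{i\omega d}\chi(d)\,a_0\,d^{(1-n)/2}$. So, uniformly on $\M\times\M$,
\begin{equation}
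\lim_{\omega\to\infty}\omega^{1-n}|k_{\chi,\omega}(x,y)|^2=c_n\,\chi(d)^2\,a_0(x,y)^2\,d^{1-n},\qquad c_n>0.
\label{rod}
\end{equation}
Thus two parallel edges give a non-negative weight which holds two close points at a prescribed distance, as accurately as we wish.

\subsection{A Rigid Framework}

We claim that {\it there are points $p_1,\dots,p_r\in\M$ and a number $s\leq r$ such that:}
\begin{itemize}
\item[(i)] {\it every $x\in\M$ is the only point $y$ with $d(y,p_a)=d(x,p_a)$ for all $p_a$ close to $x$ with $a\leq s$;}
\item[(ii)] {\it if $q\in\M^r$ satisfies $d(q_a,q_b)=d(p_a,p_b)$ whenever $p_a$ and $p_b$ are close, then some isometry of $\M$ takes $p_a$ to $q_a$ for all $a\leq s$.}
\end{itemize}

Take a dense sequence of distinct points $p_1,p_2,\dots$. Cover $\M$ by finitely many charts whose coordinates are the distances to $n$ of the $p_a$, these being close to every point of the chart. Choose $\delta<\rho$ such that every ball of radius $2\delta$ lies in a chart. Choose $s_0$ so that the charts use only $p_1,\dots,p_{s_0}$, and so that every $x$ has $0<d(x,p_a)<\delta$ for some $a\leq s_0$. Then (i) holds for all $s\geq s_0$. Indeed, $y$ is within $2\delta$ of $x$, so both lie in one chart and have the same coordinates.

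Let ${\cal F}_j$ be the space of velocities $(v_1,\dots,v_j)$ at $p_1,\dots,p_j$ that preserve the distances of all close pairs to first order. In each chart, the $n$ equations involving its base points determine the velocity of any point from $v_1,\dots,v_{s_0}$. So the restriction ${\cal F}_{j+1}\to{\cal F}_j$ is injective for $j\geq s_0$. The dimensions eventually stabilize, and we choose $s\geq s_0$ so that the restriction is bijective for all $j\geq s$.

An element of ${\cal F}_s$ thus extends to the whole sequence. The same $n$ equations define a smooth vector field in each chart, which takes the value $v_j$ at $p_j$. By density these fields agree on overlaps, and the resulting global field preserves the distance of every close pair to first order. It is therefore a Killing field.

So the map which records the lengths of the close pairs among the first $s$ points has, at $(p_1,\dots,p_s)$, a differential whose kernel is the tangent space to the orbit ${\cal O}\subset\M^s$ of the isometry group. This map is invariant, and it is injective on a small slice transverse to ${\cal O}$. Hence there is an open neighborhood ${\cal N}$ of ${\cal O}$ in which only the points of ${\cal O}$ have the correct lengths.

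Suppose (ii) failed for every $r\geq s$. The counterexamples would have their first $s$ points outside ${\cal N}$. A diagonal subsequence gives a map $p_a\mapsto q_a$, defined on the whole sequence, that preserves distances less than $\rho$. It extends continuously to $\M$ and is a local isometry, by the Myers-Steenrod theorem. It is then a covering of $\M$ by itself, of degree one by comparison of volumes. So $(q_1,\dots,q_s)\in{\cal O}$, although it is a limit of points outside ${\cal N}$. This contradiction proves (ii).

\subsection{Reconstruction}

Let $E$ be the number of close pairs among $p_1,\dots,p_r$, and set
\begin{equation}
L(\M)=2E+8s+4 .
\end{equation}
Let $\M'$ be $L(\M)$-loop isospectral to $\M$. For any expression built from spectral kernels on $\M$, a prime will denote the same expression on $\M'$, with the same functions $f$ and the same numerical constants. We assume nothing about the curvature or the injectivity radius of $\M'$.

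Consider weights on $\M^r$ of the form
\begin{equation}
W(q)={\rm const}\prod_{p_a,p_b\ {\rm close}}|k_{\chi_{ab},\omega}(q_a,q_b)|^2,\qquad\int W=1,
\end{equation}
with $\chi_{ab}=1$ at $d(p_a,p_b)$. By (\ref{rod}), we can shrink the supports of the $\chi_{ab}$ and increase $\omega$ so as to get a sequence $W_j$ that concentrates on the configurations described in (ii). The functions $W_j'$ are non-negative, and they integrate to one by (\ref{transfer}). Pass to a subsequence along which they converge weakly to a probability measure $\nu$ on $(\M')^r$.

Call a function $\Phi(q_1,\dots,q_s)$ {\it admissible} if it is a linear combination of products of at most $4s+2$ spectral kernels, integrated over any additional points. It is continuous and invariant under isometries. Write $\Phi(p)$ for the number $\Phi(p_1,\dots,p_s)$. By (\ref{transfer}) and (ii),
\begin{equation}
\int_{(\M')^r}|\Phi'-\Phi(p)|^2\,W_j'=\int_{\M^r}|\Phi-\Phi(p)|^2\,W_j\longrightarrow0 .
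\end{equation}
So $\Phi'=\Phi(p)$ on the support of $\nu$. Choosing any point of this support, we obtain $p'_1,\dots,p'_s\in\M'$ with
\begin{equation}
\Phi'(p')=\Phi(p)\qquad\mbox{for every admissible }\Phi .
\label{copy}
\end{equation}

Now let $x\in\M$. By (\ref{rod}) and (i), there are probability densities
\begin{equation}
V_{x,j}(\xi)={\rm const}\prod_{a\leq s,\ p_a\ {\rm close\ to}\ x}|k_{\chi_a,\omega}(p_a,\xi)|^2
\end{equation}
which converge weakly to the delta function at $x$. Each contains at most $2s$ kernels. By (\ref{copy}), the functions $V'_{x,j}$ built from $p'$ are probability densities on $\M'$. Let $\nu_x$ be a weak limit of a subsequence, and choose a point $F(x)$ in its support. For $x,y\in\M$ and $t>0$, (\ref{copy}) also gives
\begin{multline}
\int_{\M'\times\M'}V'_{x,j}(\xi)V'_{y,l}(\xi')\,\big(K'_t(\xi,\xi')-K_t(x,y)\big)^2\\
=\int_{\M\times\M}V_{x,j}(\xi)V_{y,l}(\xi')\,\big(K_t(\xi,\xi')-K_t(x,y)\big)^2 .
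\end{multline}
The right side tends to zero as $j,l\to\infty$. So the squared factor on the left vanishes on the support of $\nu_x\times\nu_y$, and
\begin{equation}
K_t'(F(x),F(y))=K_t(x,y)\qquad\mbox{for all }x,y,t .
\end{equation}
Varadhan's formula $-4t\log K_t\to d^2$ as $t\to0$ \cite{Varadhan} shows that $F$ preserves distances. The two manifolds have the same heat trace, and hence the same dimension. By invariance of domain the image of $F$ is open. It is also closed, so $F$ is onto and is an isometry. This establishes (C).

\section{Conclusions}

We have seen that the ambiguity found for flat tori in \cite{RS} extends to Calabi-Yau threefolds of full holonomy, where it affects the topology. The two quotients of section \ref{threefolds} have the same Kaluza-Klein, winding and oscillator spectra at every radius, and this can be shown without knowing the metric or solving the conformal field theory. Interactions do remove the ambiguity: each manifold is determined by its vacuum graphs up to a finite loop order. However, no single order works for all manifolds, or even for all Calabi-Yau manifolds.

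Two limitations should be kept in mind. The graph amplitudes sum over degenerate states, so we make no claim about how radiative corrections split a degenerate level. Also, (C) bounds the number of loops but uses arbitrarily heavy modes on the lines.

Several questions are left open. Are there non-isometric Calabi-Yau threefolds that agree at two loops, or at genus two? Is $L(\M)$ bounded among Ricci-flat manifolds of a fixed dimension? Can two non-isometric simply connected Calabi-Yau manifolds be isospectral? The last of these cannot be reached by taking free quotients.

\end{document}
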